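\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}
\newtheorem{lm}{Lemma}[section]
\newtheorem{teo}[lm]{Theorem}
\newtheorem{coro}[lm]{Corollary}
\newtheorem{prop}[lm]{Proposition}
\theoremstyle{definition}
\newtheorem{oss}[lm]{Remark}
\newtheorem{defi}[lm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\dive}{div}

\title{The regional Faber--Krahn problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the sharp Poincar\'e--Sobolev constants of an open set $\Omega\subset\R^N$ for the Gagliardo seminorm in which both variables are confined to $\Omega$. This seminorm may increase under symmetrization. We prove that balls nevertheless minimize all these constants at fixed measure, whenever $1<s\,p<N-2$. In particular, the Faber--Krahn inequality holds for the regional fractional Laplacian for every $s\in(1/2,1)$ and every $N\ge 4$, and balls are the only bounded optimal sets. In these dimensions, this solves a problem left open by Jin, Kriventsov and Xiong. Dimensions two and three are not covered.
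\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem and the results}
Let $0<s<1$ and $1<p<\infty$, with $1<s\,p<N$. The {\it regional Gagliardo seminorm} on an open set $\Omega\subset\R^N$ is given by
\[
[u]_\Omega^p=\int_\Omega\int_\Omega\frac{|u(x)-u(y)|^p}{|x-y|^{N+s\,p}}\,dx\,dy .
\]
We look for the sets of given measure which minimize
\begin{equation}\label{lambda}
\lambda^s_{p,q}(\Omega)=\inf_{u\in C^\infty_0(\Omega)\setminus\{0\}}\frac{[u]^p_\Omega}{\|u\|^p_{L^q(\Omega)}},\qquad 1\le q\le p^*:=\frac{N\,p}{N-s\,p}.
\end{equation}
Up to a normalizing factor, $\lambda^s_{2,2}(\Omega)$ is the first Dirichlet eigenvalue of the {\it regional fractional Laplacian}, the generator of the censored stable process of \cite{BBC}. The quantity $1/\lambda^s_{2,1}(\Omega)$ is the corresponding torsional rigidity. The restriction $s\,p>1$ is natural, since otherwise \eqref{lambda} vanishes on every bounded Lipschitz set (see \cite{Dy}).

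When the double integral is taken over $\R^N\times\R^N$, balls are optimal by the rearrangement inequality of Almgren and Lieb \cite{AL}; see \cite[Theorem 3.5]{BLP} for $q=p$. In the regional case this argument breaks down, as Li and Wang \cite{LW} showed that rearrangement can increase the seminorm. Indeed, making $\Omega$ rounder brings its points closer together, and this strengthens their interaction. For $p=q=2$, Jin, Kriventsov and Xiong \cite{JKX} proved that the relaxed problem
\begin{equation}\label{JKX}
\inf\Big\{[u]^2_{\{u>0\}}\,:\, u\in W^{s,2}(\R^N),\ u\ge0,\ \|u\|_{L^2}=1,\ |\{u>0\}|\le1\Big\}
\end{equation}
has a compactly supported solution. They left open the shape and the regularity of the solutions.
\vskip.2cm
Our results hold under the assumption
\begin{equation}\label{range}
1<s\,p<N-2 .
\end{equation}
For $p=2$, this allows {\it every} $s\in(1/2,1)$ in {\it every} dimension $N\ge4$. We show (see Theorem \ref{teo:FK}) that for every $1\le q\le p^*$, every open set $\Omega$ of finite measure and every ball $B$,
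\begin{equation}\label{FK}
|\Omega|^{\gamma}\,\lambda^s_{p,q}(\Omega)\ge|B|^\gamma\,\lambda^s_{p,q}(B),\qquad\mbox{ where }\quad\gamma=\frac pq-\frac p{p^*}.
\end{equation}
If $q<p^*$ and $\Omega$ is bounded, equality forces $\Omega$ to be a ball, up to a null set (Corollary \ref{coro:equality}). Moreover, every compactly supported solution of \eqref{JKX} is a radial first eigenfunction of a ball (Theorem \ref{teo:rigid} and Remark \ref{oss:JKX}).

In the critical case $q=p^*$ we have $\gamma=0$, and \eqref{FK} holds for all open sets. For $p\ge2$, a positive lower bound on $\lambda^s_{p,p^*}(\Omega)$ which does not depend on $\Omega$ follows from the work of Dyda and Frank \cite{DF}. For $p=2$ this constant has been studied by Frank, Jin and Xiong \cite{FJX}. Inequality \eqref{FK} identifies the best such bound as the constant of the ball.
\vskip.2cm
The proof uses neither rearrangements nor reflection positivity. We deform a function along two families of quadratic vector fields, both tangent to the spheres centered at the origin. Those of the first family are conformal on each sphere, while those of the second one are rotations multiplied by linear functions. If the two families are suitably weighted, {\it the second variations of the kernel $|x-y|^{-N-s\,p}\,dx\,dy$ add up to zero at every pair of points}. Thus it does not matter that the double integral is restricted to $\Omega\times\Omega$. The same cancellation occurs for volume integrals. On the contrary, a suitable Riesz energy has a positive total second variation, unless the function is radial. By adding a small multiple of this energy to the problem, we are reduced to radial functions, which can be treated directly.

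Summing second variations over conformal fields is an idea from the theory of minimal varieties and harmonic maps, see Lawson and Simons \cite{LaS} and Xin \cite{Xi}. Frank and Lieb \cite{FL} combined second variations with a center of mass condition in the spirit of Hersch \cite{He}, in order to prove sharp inequalities without rearrangements. For the equality cases we adapt Bony's principle of propagation of zeros \cite{Bo} to a space of deformations.

\subsection{Open problems}
We do not know whether \eqref{FK} holds in the whole range $1<s\,p<N$. In particular, we do not solve \eqref{JKX} for $N=2$ and $N=3$. The weight that we have to give to the second family of fields is
\[
\theta=\frac{N-2-s\,p}{N-2+s\,p},
\]
and minimality gives no information once this is negative.

Our treatment of the equality cases needs compact supports, although the inequality does not. It would also be interesting to have a quantitative version of \eqref{FK} in the range \eqref{range}.

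\subsection{Plan of the paper}
Section \ref{sec:setting} contains the functional setting, and Section \ref{sec:radial} deals with radial functions. The deformations are introduced in Section \ref{sec:deform}. We use them in Section \ref{sec:FK} to prove \eqref{FK}, and in Section \ref{sec:extremals} to determine the extremals. The computation behind the cancellation is carried out in Appendix \ref{app:kernel}.

\section{A few facts on regional seminorms}\label{sec:setting}

From now on we assume \eqref{range}, so that $N\ge4$. We fix $1\le q\le p^*$ and let $\gamma\ge0$ be as in \eqref{FK}. We write $B_R$ for the open ball of radius $R$ centered at the origin. For a measurable function $u\ge0$ on $\R^N$ we set
\[
\Omega_u=\{u>0\},\qquad \E(u)=[u]^p_{\Omega_u},\qquad V(u)=|\Omega_u|,\qquad M(u)=\int_{\R^N}u^q\,dx .
\]

\begin{defi}
We denote by $\A$ the class of nonnegative $u\in W^{s,p}(\R^N)$ such that $0<V(u)<\infty$, and by $\A_c$ the subclass of compactly supported functions. For $u\in\A$ we set
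\[
\mathcal Q(u)=\frac{\E(u)\,V(u)^\gamma}{M(u)^{p/q}}.
\]
\end{defi}

The quotient $\mathcal Q$ is unchanged by translations, dilations and multiplication by positive constants. The next estimate follows from the slicing method of Loss and Sloane \cite{LoS}, see also \cite{JKX}. We include the proof, since $\Omega_u$ is merely measurable.

\begin{lm}\label{lm:hardy}
Let $u\ge0$ be measurable, with $V(u)<\infty$. Suppose that on almost every line $u$ agrees almost everywhere with a continuous function. Then
\begin{equation}\label{hardy}
[u]^p_{\R^N}\le C\,\E(u),
\end{equation}
with $C=C(s,p)$. In particular, this holds for every $u\in\A$.
\end{lm}

\begin{proof}
Since $s\,p>1$, Dyda's inequality \cite[Theorem 1.1]{Dy} and a scaling give
\[
\int_J\frac{|\varphi(t)|^p}{\mathrm{dist}(t,\partial J)^{s\,p}}\,dt\le C\int_J\int_J\frac{|\varphi(t)-\varphi(t')|^p}{|t-t'|^{1+s\,p}}\,dt\,dt'
\]
for every bounded open interval $J$ and every continuous $\varphi$ with compact support in $J$. Now let $\varphi\ge0$ be continuous on $\R$, with $P=\{\varphi>0\}$ of finite measure. We apply the inequality to $(\varphi-\varepsilon)_+$ on each component $J$ of $P$ and let $\varepsilon$ go to $0$. As
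\[
\int_{\R\setminus P}\frac{dt'}{|t-t'|^{1+s\,p}}\le\frac{2}{s\,p}\,\mathrm{dist}(t,\partial J)^{-s\,p},\qquad t\in J,
\]
a sum over the components yields $[\varphi]^p_\R\le C\,[\varphi]^p_P$ for the one-dimensional seminorms. We obtain \eqref{hardy} by integrating over all lines, thanks to the formula
\[
\iint\frac{G(x,y)}{|x-y|^{N+s\,p}}\,dx\,dy=\frac12\int_{\mathbb S^{N-1}}\int_{\omega^\perp}\int_\R\int_\R\frac{G(z+t\,\omega,z+t'\omega)}{|t-t'|^{1+s\,p}}\,dt\,dt'\,dz\,d\omega,
\]
valid for $G\ge0$. The same formula shows that the restriction of $u\in\A$ to almost every line belongs to $W^{s,p}(\R)$. Hence it has a continuous representative.
\end{proof}

By \eqref{hardy} and the inequalities of H\"older and Sobolev (see \cite[Theorem 6.5]{DPV}), we have
\begin{equation}\label{positive}
\inf_{\A}\mathcal Q>0\qquad\mbox{ and }\qquad \|u\|^p_{L^p}\le C\,V(u)^{\frac{s\,p}{N}}\,\E(u)\quad\mbox{ for }u\in\A .
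\end{equation}

\begin{lm}\label{lm:compact}
Let $\{u_n\}\subset\A$ be such that $\E(u_n)$ and $V(u_n)$ are bounded. Then a subsequence converges almost everywhere to a nonnegative $u\in W^{s,p}(\R^N)$, and along this subsequence
\[
\E(u)\le\liminf_{n\to\infty}\E(u_n),\qquad V(u)\le\liminf_{n\to\infty}V(u_n).
\]
If $q<p^*$, the convergence also holds in $L^q_{\rm loc}(\R^N)$.
\end{lm}

\begin{proof}
The sequence is bounded in $W^{s,p}(\R^N)$ by \eqref{hardy} and \eqref{positive}, so the convergence follows from the compact embedding \cite[Corollary 7.2]{DPV}. Since $1_{\Omega_u}\le\liminf_n1_{\Omega_{u_n}}$ almost everywhere, Fatou's Lemma gives the two inequalities.
\end{proof}

\section{The radial case}\label{sec:radial}

\begin{defi}
We set
\[
\Lambda=\inf\big\{\mathcal Q(v)\,:\,v\in\A\mbox{ is radial and }\Omega_v=B_R\mbox{ up to a null set, for some }R>0\big\}.
\]
\end{defi}

By contracting and mollifying, every such $v$ is a limit in $W^{s,p}(\R^N)$ of radial functions in $C^\infty_0(B_R)$. Together with \eqref{positive}, this shows that for every ball $B$
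\begin{equation}\label{Lambda}
\Lambda>0\qquad\mbox{ and }\qquad |B|^\gamma\,\lambda^s_{p,q}(B)\le\Lambda .
\end{equation}
In order to compare annuli with balls, we need a monotonicity property of the averaged kernel. Below, $\sigma$ is the uniform probability measure on $\mathbb S^{N-1}$.

\begin{lm}\label{lm:mean}
Let $\nu=N+s\,p$ and $e\in\mathbb S^{N-1}$. There is a strictly increasing function $h:[0,1)\to(0,\infty)$ such that
\[
\int_{\mathbb S^{N-1}}\frac{d\sigma(\omega)}{|\rho_1\,e-\rho_2\,\omega|^{\nu}}=\frac{h(\rho_1/\rho_2)}{(\rho_2^N-\rho_1^N)^{\nu/N}},\qquad 0\le\rho_1<\rho_2 .
\]
\end{lm}

\begin{proof}
Let $\mathcal P(x)=(1-|x|^2)\,|x-e|^{-N}$ be the Poisson kernel of $B_1$. Since $|t\,e-\omega|=|t\,\omega-e|$, the formula holds with
\[
h(t)=\left(\frac{1-t^N}{1-t^2}\right)^{\nu/N}\int_{\mathbb S^{N-1}}\mathcal P(t\,\omega)^{\nu/N}\,d\sigma(\omega).
\]
The first factor is strictly increasing, because $N>2$. The second one is nondecreasing, being the spherical mean of the subharmonic function $\mathcal P^{\nu/N}$.
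\end{proof}

\begin{prop}\label{prop:radial}
Let $u\in\A$ be radial. Then $\mathcal Q(u)\ge\Lambda$. If equality holds, then $\Omega_u$ is a ball centered at the origin, up to a null set.
\end{prop}

\begin{proof}
Being radial and continuous on almost every line, $u$ has a representative which is continuous on $\R^N\setminus\{0\}$. Thus $\Omega_u\setminus\{0\}$ is a finite or countable disjoint union of annuli $A_i=\{a_i<|x|<b_i\}$, with $0\le a_i<b_i<\infty$ and $u=0$ on $\partial B_{b_i}$. The map
\[
\Psi_i(x)=\big(|x|^N-a_i^N\big)^{1/N}\,\frac{x}{|x|}
\]
is measure preserving from $A_i$ onto a punctured ball. Let $v_i=u\circ\Psi_i^{-1}$ there, and $v_i=0$ elsewhere. For two radii $a_i<\rho_1<\rho_2$, the map $\Psi_i$ preserves $\rho_2^N-\rho_1^N$, and it strictly decreases $\rho_1/\rho_2$ if $a_i>0$. Since $u$ is radial, Lemma \ref{lm:mean} gives
\[
\E(v_i)\le[u]^p_{A_i},\qquad\mbox{ with strict inequality if }a_i>0.
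\]
The function $v_i$ belongs to $L^p$ and is continuous away from the origin, so that $v_i\in\A$ by Lemma \ref{lm:hardy}. Hence $\mathcal Q(v_i)\ge\Lambda$.

We now set $\kappa=(1+\gamma)\,q/p$ and observe that $\kappa>1$. Then
\[
\begin{split}
\Lambda^{q/p}\,M(u)&=\Lambda^{q/p}\sum_iM(v_i)\le\sum_i\Big(\E(v_i)^{\frac1{1+\gamma}}\,V(v_i)^{\frac\gamma{1+\gamma}}\Big)^\kappa\\
&\le\Big(\sum_i\E(v_i)^{\frac1{1+\gamma}}\,V(v_i)^{\frac\gamma{1+\gamma}}\Big)^\kappa\le\Big(V(u)^\gamma\sum_i\E(v_i)\Big)^{q/p}\le\big(V(u)^\gamma\,\E(u)\big)^{q/p},
\end{split}
\]
where the third inequality is H\"older's. The second inequality is strict if there are at least two annuli, and the last one is strict if some $a_i$ is positive.
\end{proof}

\section{Deformations along spheres}\label{sec:deform}

Let $e_1,\dots,e_N$ be an orthonormal basis. For $1\le i<j\le N$ and $1\le k\le N$, we consider the vector fields
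\[
C_k(x)=|x|^2\,e_k-x_k\,x\qquad\mbox{ and }\qquad T_{ijk}(x)=x_k\,(x_i\,e_j-x_j\,e_i).
\]
We also set
\[
L_{ij}=x_i\,\partial_j-x_j\,\partial_i\qquad\mbox{ and }\qquad\Delta_S=\sum_{i<j}L_{ij}^2,
\]
so that $\Delta_S$ is the Laplacian of the unit sphere, acting on the variable $x/|x|$. For a vector field $X$ we write $D_Xg=\dive(g\,X)$. On functions of $(x,y)$, unprimed operators act on $x$ and primed ones on $y$. The following identities are proved in Appendix \ref{app:kernel}.

\begin{lm}\label{lm:kernel}
We have
\begin{equation}\label{onepoint}
\sum_kD_{C_k}^2=\sum_{i<j}\sum_kD_{T_{ijk}}^2=|x|^2\,\Delta_S .
\end{equation}
Moreover, let $\nu>2$ and $\Theta(\nu)=(2\,N-2-\nu)/(\nu-2)$. Then for $x\ne y$
\begin{align}
\sum_{i<j}\sum_k\big(D_{T_{ijk}}+D'_{T_{ijk}}\big)^2\,|x-y|^{-\nu}&=\Delta_S|x-y|^{2-\nu},\label{twist}\\
\sum_k\big(D_{C_k}+D'_{C_k}\big)^2\,|x-y|^{-\nu}&=-\Theta(\nu)\,\Delta_S|x-y|^{2-\nu}.\label{conformal}
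\end{align}
\end{lm}

\begin{defi}
Let $\theta=\Theta(N+s\,p)$, which belongs to $(0,1)$ by \eqref{range}. We denote by $\X$ the finite family consisting of the fields $C_k$ and $\sqrt\theta\;T_{ijk}$.
\end{defi}

Every $X\in\X$ satisfies $X(x)\cdot x=0$. Thus its flow $\phi_t^X$ is defined for all times and preserves $|x|$. If $u\in\A_c$, then $u\circ\phi^X_{-t}\in\A_c$ as well. For a functional $\mathcal F$ we write
\[
\delta_X\mathcal F(u)=\frac{d}{dt}\mathcal F(u\circ\phi^X_{-t})\Big|_{t=0},\qquad
\delta^2_X\mathcal F(u)=\frac{d^2}{dt^2}\mathcal F(u\circ\phi^X_{-t})\Big|_{t=0}.
\]
For $u\in\A_c$, we denote by $\varrho(u)$ the least $R$ such that $u=0$ almost everywhere outside $B_R$. We also introduce the barycenter, the moment of inertia and a Riesz energy of $u^q$:
\[
b(u)=\frac{1}{M(u)}\int x\,u^q\,dx,\qquad I(u)=\int|x|^2\,u^q\,dx,\qquad\mathcal R(u)=\iint\frac{u(x)^q\,u(y)^q}{|x-y|^{N-1}}\,dx\,dy .
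\]
Finally, let $G_\tau$ be the heat kernel of $\R^N$. For $w\in L^1(\R^N)$ we measure the lack of radial symmetry by
\[
\mathcal D(w)=\sum_{i<j}\int_0^\infty\tau^{1/2}\,\big\|L_{ij}(G_\tau*w)\big\|^2_{L^2(\R^N)}\,d\tau\in[0,\infty].
\]

\begin{oss}\label{oss:D}
By Fatou's Lemma, $\mathcal D$ is lower semicontinuous on $L^1(\R^N)$. If $\mathcal D(w)=0$, then $G_\tau*w$ is radial for almost every $\tau$, and thus $w$ is radial.
\end{oss}

\begin{prop}[Variations]\label{prop:var}
Let $u\in\A_c$ and $X\in\X$. In the statements involving $\mathcal R$, suppose also that $u$ is bounded. There are positive constants $C$ and $c$, depending only on $N$ and $s\,p$, such that
\begin{align}
|\delta_X\mathcal F(u)|&\le C\,\varrho(u)\,\mathcal F(u),&&\mbox{ for }\mathcal F\in\{\E,V,I,\mathcal R\},\label{first}\\
|\delta_XM(u)|&\le C\,|b(u)|\,M(u),\label{firstM}\\
\sum_{X\in\X}\delta_X^2\mathcal F(u)&=0,&&\mbox{ for }\mathcal F\in\{\E,V,M,I\},\label{second}\\
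\sum_{X\in\X}\delta_X^2\mathcal R(u)&=c\,\mathcal D(u^q).\label{secondR}
\end{align}
\end{prop}

\begin{proof}
We write $\phi_t=\phi_t^X$ and $J_t=\det D\phi_t$. For every smooth function $g$ we have
\begin{equation}\label{liouville}
\frac{d}{dt}\big(J_t\;g\circ\phi_t\big)=J_t\;(D_Xg)\circ\phi_t .
\end{equation}
After a change of variables, the values of $V$, $M$ and $I$ at $u\circ\phi_{-t}$ take the form $\int w\,J_t\,dx$, where $w$ equals $1_{\Omega_u}$, $u^q$ and $|x|^2u^q$ respectively. The first derivative of $J_t$ at $t=0$ is the linear function $\dive X$, which gives \eqref{first} and \eqref{firstM} for these functionals. The second derivative is $D_X^21$, and its sum over $\X$ vanishes by \eqref{onepoint}.

In the same way, the values of $\E$ and $\mathcal R$ take the form
\[
\iint F(x,y)\,K_t(x,y)\,dx\,dy,\qquad K_t(x,y)=\frac{J_t(x)\,J_t(y)}{|\phi_t(x)-\phi_t(y)|^\nu},
\]
with $\nu=N+s\,p$ and $\nu=N-1$ respectively. Here $F\ge0$ does not depend on $t$ and vanishes outside $B_{\varrho(u)}\times B_{\varrho(u)}$. On this set, the ratio
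\[
\frac{K_t}{K_0}=J_t(x)\,J_t(y)\left|\int_0^1D\phi_t\big(y+\tau\,(x-y)\big)\,\frac{x-y}{|x-y|}\,d\tau\right|^{-\nu}
\]
is smooth in $t$, and each of its derivatives is bounded for $|t|\le1$. The first derivative at $t=0$ is bounded by $C\,\varrho(u)$. Hence we can differentiate under the integral sign, and \eqref{first} follows. By \eqref{liouville} and Lemma \ref{lm:kernel},
\[
\sum_{X\in\X}\frac{d^2}{dt^2}K_t\Big|_{t=0}=\sum_{X\in\X}(D_X+D_X')^2K_0=\big(\theta-\Theta(\nu)\big)\,\Delta_S|x-y|^{2-\nu}.
\]
For $\nu=N+s\,p$ this is zero, which completes the proof of \eqref{second}.

For $\nu=N-1$ we have $\Theta(\nu)=(N-1)/(N-3)>\theta$. Thus \eqref{secondR} will follow from
\begin{equation}\label{riesz}
-\iint w(x)\,w(y)\,\Delta_S|x-y|^{3-N}\,dx\,dy=c_N\,\mathcal D(w),\qquad w=u^q .
\end{equation}
Since $N>3$, we have $|x-y|^{3-N}=c_N\int_0^\infty\tau^{1/2}\,G_{2\tau}(x-y)\,d\tau$ with $c_N>0$. The invariance under rotations and the semigroup property give
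\[
-\Delta_S\,G_{2\tau}(x-y)=\sum_{i<j}L_{ij}L_{ij}'\,G_{2\tau}(x-y)=\sum_{i<j}\int_{\R^N}L^z_{ij}G_\tau(z-x)\;L^z_{ij}G_\tau(z-y)\,dz,
\]
where $L^z_{ij}$ acts on $z$. We integrate this against $\tau^{1/2}\,w(x)\,w(y)$ and get \eqref{riesz}. The use of Fubini's Theorem is justified, because for $x,y$ in a bounded set
\[
\int_0^\infty\tau^{1/2}\,|\Delta_S\,G_{2\tau}(x-y)|\,d\tau\le C\,|x-y|^{1-N}.\qedhere
\]
\end{proof}

As a consequence of \eqref{second}, we also have
\begin{equation}\label{convex}
\sum_{X\in\X}\delta_X^2\big(V^{-\gamma}\big)=\gamma\,(\gamma+1)\,V^{-\gamma-2}\sum_{X\in\X}(\delta_XV)^2\ge0 .
\end{equation}

\section{The Faber--Krahn inequality}\label{sec:FK}

We can now remove the symmetry assumption from Proposition \ref{prop:radial}. The proof does not require the existence of an optimal function.

\begin{teo}\label{teo:main}
For every $u\in\A$ we have $\mathcal Q(u)\ge\Lambda$.
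\end{teo}

\begin{proof}
Let $\zeta\in C_0^\infty(\R^N)$ be a cut-off function, with $0\le\zeta\le1$ and $\zeta=1$ near the origin. For $u\in\A$, the functions $u_n=\min\{u,n\}\,\zeta(\cdot/n)$ converge to $u$ in $W^{s,p}(\R^N)$ and in $L^q$, and $\Omega_{u_n}\subset\Omega_u$. Thus $\limsup_n\mathcal Q(u_n)\le\mathcal Q(u)$. If the statement is false, we can therefore find a bounded $u_0\in\A_c$ and a number $\beta>0$ such that
\[
M(u_0)=1\qquad\mbox{ and }\qquad\E(u_0)-\Lambda\,V(u_0)^{-\gamma}=-3\,\beta .
\]

\noindent{\it Step 1: a penalized problem.}
Let $A=\|u_0\|_{L^\infty}$ and
\[
\mathcal K=\{u\in\A_c\,:\,u\le A,\ M(u)=1\}.
\]
On $\mathcal K$ we have $V\ge A^{-q}$ and $\mathcal R\le C_0:=1+N\,|B_1|\,A^q$. We fix $\varepsilon>0$ such that
\[
\varepsilon\,C_0\le\beta\qquad\mbox{ and }\qquad\varepsilon\,\big(V(u_0)+I(u_0)\big)\le\beta/2 .
\]
For $0<\eta\le\beta/(2\,\varrho(u_0))$ we consider
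\[
\mathcal G_\eta=\E-\Lambda\,V^{-\gamma}+\varepsilon\,V+\varepsilon\,I-\varepsilon\,\mathcal R+\eta\,\varrho,\qquad m(\eta)=\inf_{\mathcal K}\mathcal G_\eta .
\]
The two negative terms are bounded on $\mathcal K$, and $m(\eta)\le\mathcal G_\eta(u_0)\le-2\,\beta$. Along a minimizing sequence $\E$, $V$ and $\varrho$ are bounded, so Lemma \ref{lm:compact} applies. The functionals $M$, $I$ and $\mathcal R$ pass to the limit by dominated convergence. The remaining terms are lower semicontinuous, since $-\Lambda\,V^{-\gamma}$ is a nondecreasing function of $V$. Hence $m(\eta)$ is attained at some $u_\eta\in\mathcal K$.

In the rest of the proof, $C$ denotes constants which do not depend on $\eta$. Each of the six terms of $\mathcal G_\eta(u_\eta)$ is bounded in absolute value by $C$, and
\begin{equation}\label{violation}
\E(u_\eta)-\Lambda\,V(u_\eta)^{-\gamma}\le-\beta .
\end{equation}

\noindent{\it Step 2: the barycenter.}
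We set $b_\eta=b(u_\eta)$ and $\varrho_\eta=\varrho(u_\eta)$. If we replace $u_\eta$ by $u_\eta(\cdot+b_\eta)$, then $I$ decreases by $|b_\eta|^2$, $\varrho$ increases by at most $|b_\eta|$, and the other terms do not change. By minimality, $|b_\eta|\le\eta/\varepsilon$.

Moreover $m(\eta/2)\le\mathcal G_{\eta/2}(u_\eta)=m(\eta)-\eta\,\varrho_\eta/2$. The function $m$ is nondecreasing and bounded from below, so it has a finite limit at $0$. It follows that $\eta\,\varrho_\eta$ converges to $0$, and thus
\begin{equation}\label{bary}
\lim_{\eta\to0^+}\big(|b_\eta|\,\varrho_\eta+|b_\eta|^2\big)=0 .
\end{equation}

\noindent{\it Step 3: the second variation.}
Let $\mathcal F_1,\dots,\mathcal F_6$ be the terms of $\mathcal G_\eta$, with their signs and coefficients. A dilation which multiplies volumes by $\ell$ multiplies $M$ by $\ell$ and $\mathcal F_j$ by $\ell^{\mu_j}$, where
\[
(\mu_1,\dots,\mu_6)=\Big(1-\frac{s\,p}N,\ -\gamma,\ 1,\ 1+\frac2N,\ 1+\frac1N,\ \frac1N\Big).
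\]
Fix $X\in\X$ and let $v_t=u_\eta\circ\phi^X_{-t}$. The dilation with $\ell=1/M(v_t)$ takes $v_t$ into $\mathcal K$. Therefore the smooth function
\[
t\mapsto\sum_{j=1}^6M(v_t)^{-\mu_j}\,\mathcal F_j(v_t)
\]
has a minimum at $t=0$. Observe that $\mathcal F_6(v_t)$ is constant, because the flow preserves $|x|$. Since $M(u_\eta)=1$, at $u_\eta$ we get
\[
0\le\sum_{j=1}^6\Big[\delta_X^2\mathcal F_j-2\,\mu_j\,\delta_XM\;\delta_X\mathcal F_j+\Big(\mu_j\,(\mu_j+1)\,(\delta_XM)^2-\mu_j\,\delta^2_XM\Big)\,\mathcal F_j\Big].
\]
We sum over $X\in\X$. The terms containing $\delta_X^2M$ cancel by \eqref{second}, and those containing $\delta_XM$ are estimated by \eqref{first} and \eqref{firstM}. By \eqref{second}, \eqref{secondR} and \eqref{convex}, the terms $\delta_X^2\mathcal F_j$ add up to at most $-\varepsilon\,c\,\mathcal D(u_\eta^q)$. We arrive at
\[
\varepsilon\,c\,\mathcal D(u_\eta^q)\le C\,\big(|b_\eta|\,\varrho_\eta+|b_\eta|^2\big).
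\]
By \eqref{bary}, $\mathcal D(u^q_\eta)$ converges to $0$ as $\eta$ goes to $0$.
\vskip.2cm
\noindent{\it Step 4: conclusion.}
By Lemma \ref{lm:compact}, along a sequence $\eta\to0$ the functions $u_\eta$ converge almost everywhere to some $u\in W^{s,p}(\R^N)$. Since $u_\eta\le A$ and $I(u_\eta)\le C$, we also have $u_\eta^q\to u^q$ in $L^1(\R^N)$. Then $M(u)=1$ and $u\in\A$, while Remark \ref{oss:D} shows that $u$ is radial. By semicontinuity, \eqref{violation} gives $\mathcal Q(u)<\Lambda$. This contradicts Proposition \ref{prop:radial}.
\end{proof}

\begin{teo}[Regional Faber--Krahn inequality]\label{teo:FK}
Let $1<s\,p<N-2$ and $1\le q\le p^*$. For every nonempty open set $\Omega\subset\R^N$ of finite measure and every ball $B$, we have
\[
|\Omega|^\gamma\,\lambda^s_{p,q}(\Omega)\ge|B|^\gamma\,\lambda^s_{p,q}(B)=\Lambda .
\]
Moreover, $\lambda^s_{p,p^*}(\Omega)\ge\lambda^s_{p,p^*}(B)$ for every nonempty open set $\Omega$.
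\end{teo}

\begin{proof}
Let $\varphi\in C_0^\infty(\Omega)\setminus\{0\}$. Then $|\varphi|\in\A$, with $\E(|\varphi|)\le[\varphi]^p_\Omega$ and $V(|\varphi|)\le|\Omega|$. By Theorem \ref{teo:main} we get $|\Omega|^\gamma\,\lambda^s_{p,q}(\Omega)\ge\Lambda$, and the measure of $\Omega$ plays no role if $\gamma=0$. For a ball, the reverse inequality is \eqref{Lambda}.
\end{proof}

\begin{oss}
In particular, for a ball the infimum \eqref{lambda} does not change if we restrict it to radial functions. For $p=2$ and $q=2^*$, the minimizers among radial functions found by Fall and Temgoua \cite{FT} are therefore minimizers among all functions, when $N\ge4$.
\end{oss}

\section{Symmetry of the extremals}\label{sec:extremals}

We say that $u\in\A$ is an {\it extremal} if $\mathcal Q(u)=\Lambda$. We first show that a compactly supported extremal can be twisted by an arbitrary amount, without ceasing to be extremal. We write the points of $\R^N$ as
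\[
x=(z,h,\xi)\in\mathbb C\times\R\times\R^{N-3},\qquad z=x_1+i\,x_2,\quad h=x_3,
\]
so that $T_{123}(x)=(i\,h\,z,0,0)$.

\begin{lm}\label{lm:twist}
Let $u\in\A_c$ be an extremal with $b(u)=0$, and let $R=2\,\varrho(u)$. For every $t\ge0$ there is a $C^1$ function $a_t:[-R,R]\to\mathbb C$ such that, if we set
\[
\Gamma_t(z,h,\xi)=\big(e^{i\,t\,h}\,z+a_t(h),\,h,\,\xi\big),
\]
then $u\circ\Gamma_t^{-1}$, extended by zero, is an extremal.
\end{lm}

\begin{proof}
{\it Step 1: a space of deformations.}
We fix an integer $m>N/2+1$ and consider the Hilbert space $\mathcal H=W^{m,2}(B_R;\R^N)$. It is compactly embedded in $C^1(\overline{B_R};\R^N)$, and $W^{m,2}(B_R)$ is an algebra. Let $\mathcal U\subset\mathcal H$ be the open set of bi-Lipschitz maps. For $\Phi\in\mathcal U$, we let $u_\Phi\in\A_c$ be the function $u\circ\Phi^{-1}$ extended by zero, and we define
\[
f(\Phi)=\E(u_\Phi)-\Lambda\,M(u_\Phi)^{p/q}\,V(u_\Phi)^{-\gamma},\qquad b_\Phi=b(u_\Phi).
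\]
We have $f(\mathrm{Id})=0$, and $f\ge0$ by Theorem \ref{teo:main}. A change of variables shows that $f$ is continuous and $\Phi\mapsto b_\Phi$ is locally Lipschitz, with respect to the $C^1$ norm.

For $X\in\X$ and $\Phi\in\mathcal U$, we consider the smooth curve in $\mathcal U$ given by
\[
c_X(\tau)=b_\Phi+\phi^X_\tau\circ(\Phi-b_\Phi).
\]
It satisfies
\[
c_X'(0)=X\circ(\Phi-b_\Phi)=:Z_X(\Phi),\qquad c_X''(0)=(DX\,X)\circ(\Phi-b_\Phi).
\]
We call $f'_X$ and $f_X''$ the first two derivatives of $f\circ c_X$ at $\tau=0$. Let us apply Proposition \ref{prop:var} to $u_\Phi(\cdot+b_\Phi)$. Its barycenter is the origin, so $\delta_XM=0$ by \eqref{firstM}. Then \eqref{second} and \eqref{convex} give
\begin{equation}\label{super}
\sum_{X\in\X}f_X''\le0,\qquad\mbox{ at every }\Phi\in\mathcal U .
\end{equation}

\noindent{\it Step 2: the twisting curve.}
We define $a_t$ by $a_0=0$ and
\[
\partial_ta_t(h)=i\,h\,\big(a_t(h)-\beta_t\big),\qquad\beta_t=\frac{1}{M(u)}\int\big(e^{i\,t\,h}\,z+a_t(h)\big)\,u(x)^q\,dx .
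\]
This is an inhomogeneous linear differential equation in $C^m([-R,R];\mathbb C)$, with bounded linear part. Hence it has a solution for all times. The maps $\Gamma_t$ belong to $\mathcal U$ and preserve the Lebesgue measure, so that $b_{\Gamma_t}=(\beta_t,0,0)$. With $X_0=\sqrt\theta\;T_{123}$, we then have
\begin{equation}\label{ode}
\Gamma_0=\mathrm{Id},\qquad\partial_t\Gamma_t=\theta^{-1/2}\,Z_{X_0}(\Gamma_t).
\end{equation}

\noindent{\it Step 3: propagation of zeros.}
We fix $T>0$ and prove that $f(\Gamma_T)=0$. We choose $r>0$ so small that, for $0\le t\le T$, the closed ball of $\mathcal H$ with center $\Gamma_t$ and radius $r$ consists of uniformly bi-Lipschitz maps. On these balls the fields $Z_X$ are uniformly bounded and Lipschitz, and the vectors $c''_X(0)$ are uniformly bounded. For $0<\delta<1$ we set
\[
\psi(\ell)=\delta\,\log\big(1+e^{1/\delta}\,\ell\big),\quad \ell\ge 0,\qquad\mbox{ so that }\qquad\psi'>0,\quad\psi''=-\frac{(\psi')^2}{\delta},
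\]
and
\[
g(t)=\inf_{\Phi\in\mathcal U}\,\min\Big\{r^2,\ \psi(f(\Phi))+\|\Phi-\Gamma_t\|_{\mathcal H}^2\Big\},\qquad0\le t\le T .
\]
The function $g$ is Lipschitz, as an infimum of uniformly Lipschitz functions, and $g(0)=0$. Below, the constants $C$ do not depend on $\delta$ and $t$.

Suppose that $g(t)<r^2$. Then the infimum is attained at some $\Phi$ with $\|\Phi-\Gamma_t\|_{\mathcal H}<r$. Indeed, closed balls of $\mathcal H$ are weakly compact, and weak convergence in $\mathcal H$ implies convergence in $C^1$. Minimality along $c_X$ gives
\[
\psi'\,f'_X=-2\,\langle\Phi-\Gamma_t,Z_X(\Phi)\rangle_{\mathcal H}\qquad\mbox{ and }\qquad\psi'\,f_X''-\frac{(\psi'\,f_X')^2}{\delta}+C\ge0,
\]
where $\psi'$ is evaluated at $f(\Phi)$. We sum the second relation over $\X$ and use \eqref{super}. This yields
\[
\big|\langle\Phi-\Gamma_t,Z_{X_0}(\Phi)\rangle_{\mathcal H}\big|\le C\,\sqrt\delta .
\]
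If in addition $g$ is differentiable at $t\in(0,T)$, then \eqref{ode} and the Lipschitz bound on $Z_{X_0}$ imply
\[
g'(t)=-2\,\theta^{-1/2}\,\langle\Phi-\Gamma_t,Z_{X_0}(\Gamma_t)\rangle_{\mathcal H}\le C\,\sqrt\delta+C\,\|\Phi-\Gamma_t\|^2_{\mathcal H}\le C\,\big(\sqrt\delta+g(t)\big).
\]
On the set $\{g=r^2\}$ we have $g'=0$ almost everywhere. By Gronwall's Lemma, we obtain $g(T)\le C\sqrt\delta$.

For $\delta$ small this is less than $r^2$. Hence there exists $\Phi_\delta\in\mathcal U$ with
\[
\|\Phi_\delta-\Gamma_T\|^2_{\mathcal H}\le C\,\sqrt\delta\qquad\mbox{ and }\qquad f(\Phi_\delta)\le\exp\Big(\frac{C}{\sqrt\delta}-\frac1\delta\Big).
\]
We let $\delta$ go to $0$ and get $f(\Gamma_T)=0$.
\end{proof}

\begin{teo}\label{teo:rigid}
Every extremal $u\in\A_c$ is radial with respect to $b(u)$. Moreover, $\Omega_u$ is a ball centered at $b(u)$, up to a null set.
\end{teo}

\begin{proof}
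We can suppose that $b(u)=0$. By Proposition \ref{prop:radial}, it is enough to prove that $u$ is radial.
\vskip.2cm
\noindent{\it Step 1: symmetry of the slices.}
Let $u_t=u\circ\Gamma_t^{-1}$ be given by Lemma \ref{lm:twist}. It is an extremal with the same values of $M$ and $V$ as $u$, thus $\E(u_t)=\E(u)$. We use the estimate
\[
\|v(\cdot+y)-v\|_{L^p(\R^N)}\le C\,|y|^s\,[v]_{\R^N},\qquad v\in W^{s,p}(\R^N),\ y\in\R^N,
\]
for which we refer to \cite[Lemma A.1]{BLP}. Together with \eqref{hardy}, it gives
\begin{equation}\label{shift}
\lim_{t\to\infty}\|u_t(\cdot+e_3/t)-u_t\|_{L^p(\R^N)}=0 .
\end{equation}
We write $u^h(z,\xi)=u(z,h,\xi)$, and similarly for $u_t$. We set
\[
d(h)=\inf_{a\in\mathbb C}\big\|u^h(e^{-i}\,\cdot+a,\,\cdot\,)-u^h\big\|_{L^p(\R^{N-1})}.
\]
On the slices at heights $h$ and $h+1/t$, the map $\Gamma_t$ acts by two rigid motions of the variable $z$, whose angles differ by exactly $1$. By the triangle inequality,
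\[
d(h)\le\big\|u_t^{h+1/t}-u_t^h\big\|_{L^p(\R^{N-1})}+\big\|u^{h+1/t}-u^h\big\|_{L^p(\R^{N-1})}.
\]
We take the $L^p$ norm in $h$ and let $t$ go to $\infty$. By \eqref{shift}, we get $d(h)=0$ for almost every $h$.

If $u^h\ne0$, the infimum defining $d(h)$ is attained, since $u^h$ has compact support. Then $u^h$ is invariant under the rotation of angle $1$ in the variable $z$ about some point. As $1/\pi$ is irrational, $u^h$ is invariant under all the rotations about that point. In particular, for almost every $h$ there is $c(h)\in\R$ such that $u^h$ is invariant under the reflection $x_1\mapsto2\,c(h)-x_1$. This conclusion holds for every choice of the orthonormal basis.
\vskip.2cm
\noindent{\it Step 2: alignment of the centers.}
We fix a unit vector $e$ and define
\[
P=\Big\{y\in e^\perp\,:\,0<\int_\R u(y+t\,e)\,dt<\infty\Big\},\qquad\mu(y)=\frac{\int_\R t\,u(y+t\,e)\,dt}{\int_\R u(y+t\,e)\,dt},\quad y\in P .
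\]
Let $e'$ be any unit vector orthogonal to $e$. We apply Step 1 with $e_1=e$ and $e_3=e'$. It shows that $t\mapsto u(y+t\,e)$ is even about $\mu(y)$, for almost every $y\in P$. It also shows that $\mu$ is essentially constant on $P\cap\{y\cdot e'=h\}$, for almost every $h$.

We claim that $\mu$ is essentially constant on $P$. Otherwise, for some $c\in\R$ both $P_-=\{\mu<c\}$ and $P_+=\{\mu>c\}$ have positive measure. By Fubini's Theorem, there is $y_0\in e^\perp$ such that $P_-\cap(P_+-y_0)$ has positive measure. We take $e'$ orthogonal to both $e$ and $y_0$. Then, for $h$ in a set of positive measure, both $P_-$ and $P_+$ meet $\{y\cdot e'=h\}$ in a set of positive $(N-2)$-dimensional measure. This is a contradiction.

Thus $u$ is symmetric with respect to a hyperplane orthogonal to $e$, which has to contain the barycenter $b(u)=0$. Since $e$ is arbitrary, $u$ is radial.
\end{proof}

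\begin{coro}[Equality cases]\label{coro:equality}
Let $1<s\,p<N-2$.
\begin{enumerate}
\item Let $1\le q<p^*$ and let $\Omega$ be an open and bounded set. If equality holds in \eqref{FK}, then $\Omega$ is a ball, up to a null set.
\item Let $1\le q\le p^*$, and let $u\in\A$ vanish outside a ball $B$. If $[u]^p_B=\lambda^s_{p,q}(B)\,\|u\|^p_{L^q}$, then $u$ is radial with respect to the center of $B$.
\end{enumerate}
\end{coro}

\begin{proof}
For the first statement, let $\{\varphi_n\}$ be a minimizing sequence in \eqref{lambda}, with $\|\varphi_n\|_{L^q}=1$. We apply Lemma \ref{lm:compact} to $\{|\varphi_n|\}$ and use Fatou's Lemma. We obtain $u\in\A_c$ vanishing outside $\Omega$, such that $M(u)=1$ and $\E(u)\le\lambda^s_{p,q}(\Omega)$. Then
\[
\Lambda\le V(u)^\gamma\,\E(u)\le|\Omega|^\gamma\,\lambda^s_{p,q}(\Omega)=\Lambda .
\]
Hence $u$ is an extremal, and $V(u)=|\Omega|$ because $\gamma>0$. We conclude by Theorem \ref{teo:rigid}.

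For the second statement, we have $\Lambda\,M(u)^{p/q}\le V(u)^\gamma\,\E(u)\le|B|^\gamma\,[u]^p_B=\Lambda\,M(u)^{p/q}$. Thus $u$ is an extremal and $\E(u)=[u]^p_B$, which implies $|B\setminus\Omega_u|=0$. Theorem \ref{teo:rigid} applies again.
\end{proof}

\begin{oss}\label{oss:JKX}
Let $p=q=2$, $1/2<s<1$ and $N\ge4$. By Theorem \ref{teo:main}, the infimum \eqref{JKX} equals $\Lambda$, the first regional eigenvalue of a ball of unit measure. Every solution is then an extremal with $V(u)=1$. By Theorem \ref{teo:rigid}, the compactly supported solution constructed in \cite{JKX} is a radial first eigenfunction of such a ball. In particular, its free boundary is a sphere.
\end{oss}

\appendix

\section{Pointwise identities}\label{app:kernel}

\begin{proof}[Proof of Lemma \ref{lm:kernel}]
By continuity we can suppose that $x,y\ne0$. We write $x=\rho\,\omega$ and $y=\rho'\omega'$, with $\omega,\omega'\in\mathbb S^{N-1}$, and we denote by $\nabla_S$ and $\dive_S$ the gradient and the divergence on the unit sphere. Since $\nabla_S\,\omega_k=e_k-\omega_k\,\omega$, we have
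\[
C_k\cdot\nabla=\rho\,\nabla_S\,\omega_k\cdot\nabla_S,\qquad D_{C_k}g=\rho\,\dive_S(g\,\nabla_S\,\omega_k),\qquad D_{T_{ijk}}g=L_{ij}(x_k\,g).
\]

\noindent{\it Proof of \eqref{onepoint}.}
The operator $D_X$ is minus the formal adjoint of $X\cdot\nabla$, and $\rho^2\Delta_S$ is formally self-adjoint. Thus it is enough to prove the identities for the operators $X\cdot\nabla$. The spherical Hessian of $\omega_k$ is $-\omega_k$ times the metric, and $\sum_k\omega_k\,\nabla_S\,\omega_k=0$. Hence
\[
\sum_k(C_k\cdot\nabla)^2=\rho^2\Big(\Delta_S-\sum_k\omega_k\,\nabla_S\,\omega_k\cdot\nabla_S\Big)=\rho^2\,\Delta_S .
\]
Similarly, $\sum_kx_k\,L_{ij}x_k=0$ gives $\sum_k(x_k\,L_{ij})^2=\rho^2\,L_{ij}^2$.
\vskip.2cm
\noindent{\it Proof of \eqref{twist}.}
Let $H(x,y)$ be invariant under simultaneous rotations of $x$ and $y$. Then $L_{ij}'H=-L_{ij}H$, so that
\[
\Delta_S'H=\Delta_SH\qquad\mbox{ and }\qquad\sum_{i<j}L_{ij}L_{ij}'H=-\Delta_SH .
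\]
We set $K=|x-y|^{-\nu}$. By \eqref{onepoint}, the left-hand side of \eqref{twist} equals
\[
(\rho^2+\rho'^2)\,\Delta_SK+2\sum_{i<j}L_{ij}L'_{ij}\big(x\cdot y\;K\big)=\Delta_S\big(|x-y|^2\,K\big).
\]

\noindent{\it Proof of \eqref{conformal}.}
We fix $\rho,\rho'$ and regard $K$ as a function of $\tau=\omega\cdot\omega'$. A dot denotes the derivative in $\tau$, and we set $W=\tau\,\dot K+(N-1)\,K$. By using $\Delta_S\,\omega_k=-(N-1)\,\omega_k$, we get
\[
\dive_S'\big(K\,\nabla_S'\,\omega_k'\big)=-(N-1)\,\omega_k'\,K+(\omega_k-\tau\,\omega_k')\,\dot K=\omega_k\,\dot K-\omega_k'\,W .
\]
We multiply by $\nabla_S\,\omega_k$ and sum over $k$. As $\sum_k\omega_k\nabla_S\,\omega_k=0$ and $\sum_k\omega_k'\nabla_S\,\omega_k=\nabla_S\,\tau$, we obtain
\[
\sum_kD_{C_k}D'_{C_k}K=-\rho\,\rho'\,\dive_S\big(W\,\nabla_S\,\tau\big).
\]
From $|x-y|^2=\rho^2+\rho'^2-2\,\rho\,\rho'\,\tau$ we see that
\[
\rho\,\rho'\,W=\frac{d}{d\tau}\left(\rho\,\rho'\,\tau\,K+\frac{N-2}{\nu-2}\,|x-y|^{2-\nu}\right).
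\]
By \eqref{onepoint} again, the left-hand side of \eqref{conformal} equals
\[
\Delta_S\left((\rho^2+\rho'^2-2\,\rho\,\rho'\,\tau)\,K-\frac{2\,(N-2)}{\nu-2}\,|x-y|^{2-\nu}\right)=\left(1-\frac{2\,(N-2)}{\nu-2}\right)\Delta_S|x-y|^{2-\nu}.
\]
The last coefficient is $-\Theta(\nu)$, as desired.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} F. J. Almgren, E. H. Lieb, Symmetric decreasing rearrangement is sometimes continuous, J. Amer. Math. Soc., {\bf 2} (1989), 683--773.

\bibitem{BBC} K. Bogdan, K. Burdzy, Z.-Q. Chen, Censored stable processes, Probab. Theory Related Fields, {\bf 127} (2003), 89--152.

\bibitem{Bo} J.-M. Bony, Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es, Ann. Inst. Fourier, {\bf 19} (1969), 277--304.

\bibitem{BLP} L. Brasco, E. Lindgren, E. Parini, The fractional Cheeger problem, Interfaces Free Bound., {\bf 16} (2014), 419--458.

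\bibitem{DPV} E. Di Nezza, G. Palatucci, E. Valdinoci, Hitchhiker's guide to the fractional Sobolev spaces, Bull. Sci. Math., {\bf 136} (2012), 521--573.

\bibitem{Dy} B. Dyda, A fractional order Hardy inequality, Illinois J. Math., {\bf 48} (2004), 575--588.

\bibitem{DF} B. Dyda, R. L. Frank, Fractional Hardy--Sobolev--Maz'ya inequality for domains, Studia Math., {\bf 208} (2012), 151--166.

\bibitem{FT} M. M. Fall, R. Y. Temgoua, Existence results for nonlocal problems governed by the regional fractional Laplacian, NoDEA Nonlinear Differential Equations Appl., {\bf 30} (2023).

\bibitem{FJX} R. L. Frank, T. Jin, J. Xiong, Minimizers for the fractional Sobolev inequality on domains, Calc. Var. Partial Differential Equations, {\bf 57} (2018).

\bibitem{FL} R. L. Frank, E. H. Lieb, Sharp constants in several inequalities on the Heisenberg group, Ann. of Math., {\bf 176} (2012), 349--381.

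\bibitem{He} J. Hersch, Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes, C. R. Acad. Sci. Paris, {\bf 270} (1970), 1645--1648.

\bibitem{JKX} T. Jin, D. Kriventsov, J. Xiong, On a Rayleigh--Faber--Krahn inequality for the regional fractional Laplacian, Ann. Appl. Math., {\bf 37} (2021), 363--393.

\bibitem{LaS} H. B. Lawson, J. Simons, On stable currents and their application to global problems in real and complex geometry, Ann. of Math., {\bf 98} (1973), 427--450.

\bibitem{LW} D. Li, K. Wang, Symmetric radial decreasing rearrangement can increase the fractional Gagliardo norm in domains, Commun. Contemp. Math., {\bf 21} (2019).

\bibitem{LoS} M. Loss, C. Sloane, Hardy inequalities for fractional integrals on general domains, J. Funct. Anal., {\bf 259} (2010), 1369--1379.

\bibitem{Xi} Y. L. Xin, Some results on stable harmonic maps, Duke Math. J., {\bf 47} (1980), 609--613.

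\end{thebibliography}

\end{document}
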